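\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Every Strictly Decreasing Repulsion on the Line\\
Has Only Equally Spaced Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following a question of Benjamini, Georgakopoulos and Kolountzakis asked
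whether particles on the real line that are in equilibrium under a strictly
decreasing repulsive force $F$ must be equally spaced. Ferudun recently
proved this for $F(d)=d^{-s}$ with $1<s\le2$. We prove it for every strictly
decreasing $F\colon(0,\infty)\to(0,\infty)$, which settles the problem. We
assume neither continuity nor a rate of decay of $F$, and nothing about the
gaps. We also treat equilibria in the principal-value sense, where the force
from each side may be infinite. These are arithmetic progressions whenever
$F$ is integrable at infinity, and for $F(d)=d^{-s}$ with any $s>0$. The main
tool is a flow from shorter gaps to longer ones. Equilibrium makes this flow
divergence free, while monotonicity alone bounds the amount that can leave a
gap. From these two facts we deduce that the flow vanishes.
\end{abstract}

\section{Introduction}

Identical particles placed along an arithmetic progression are in
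equilibrium, by symmetry. In 2015 Benjamini \cite{Ben15} asked whether there
are other equilibria on the line, for a repulsive force such as
$F(d)=d^{-2}$, where $d$ is the distance between two particles.

Georgakopoulos and Kolountzakis \cite[Problem~1]{GK17} posed the question for
an arbitrary strictly decreasing $F$. They pointed out that it was unclear
even whether some $F$ gives a negative answer. They obtained equal spacing
for equilibria that have a longest or a shortest gap
\cite[Theorem~1]{GK17}. The first result without a hypothesis on the gaps is
due to Ferudun \cite[Theorem~1.2]{Fer26}, who treated $F(d)=d^{-s}$ for
$1<s\le2$ by proving that an associated random walk is recurrent. That paper
leaves three cases open: exponents $s>2$, general force laws, and equilibrium
in the sense of principal values.

We settle the first two cases completely. We settle the third for all power
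laws and for all forces that are integrable at infinity.

\begin{definition}\label{def:eq}
A \emph{force law} is a strictly decreasing function
$F\colon(0,\infty)\to(0,\infty)$. Its odd extension is $f(x)=\sgn(x)F(|x|)$,
with $f(0)=0$. A locally finite set $X\subset\R$ with at least two points is
a \emph{principal-value equilibrium} for $F$ if
\begin{equation}\label{eq:PV}
\lim_{R\to\infty}\ \sum_{y\in X,\ |y-x|\le R}f(y-x)=0
\qquad\text{for every }x\in X.
\end{equation}
It is an \emph{equilibrium} if in addition
\begin{equation}\label{eq:finite}
\sum_{y\in X\setminus\{x\}}F(|y-x|)<\infty\qquad\text{for every }x\in X.
\end{equation}
\end{definition}

Thus in an equilibrium the forces on each particle from the two sides are
finite and equal. This is the notion used in \cite{Fer26} and in the arXiv
version of \cite{GK17}. An \emph{arithmetic progression} always means a set
$\alpha\Z+\beta$ with $\alpha>0$.

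\begin{theorem}\label{thm:main}
For every force law $F$, every equilibrium is an arithmetic progression.
More precisely, if $\int_1^\infty F<\infty$, the equilibria are exactly the
arithmetic progressions, and if $\int_1^\infty F=\infty$, there is no
equilibrium.
\end{theorem}

\begin{theorem}\label{thm:pv}
Let $F$ be a force law with $\int_1^\infty F<\infty$, or let $F(d)=d^{-s}$
with any $s>0$. Then the principal-value equilibria are exactly the
arithmetic progressions.
\end{theorem}

\begin{remark}[Conventions and scope]
(a) The force may have jumps and an arbitrary singularity at $0$. Local
finiteness is no restriction in Theorem~\ref{thm:main}: it follows from
\eqref{eq:finite}, since $F\ge F(R)>0$ on $(0,R]$.

(b) In \eqref{eq:PV} the window of summation is centred at the particle.
Theorem~\ref{thm:pv} also holds for windows centred at the origin and for
sums that are symmetric in the index (Remark~\ref{rem:windows}).
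\end{remark}

\paragraph{Idea of the proof.}
Write $X=\{a_n\}$ in increasing order, with gaps $g_n=a_{n+1}-a_n$. As in
\cite{GK17,Fer26}, we compare the forces on $a_n$ and $a_{n+1}$ term by term.
The differences $\theta(n,j)$ form a divergence-free flow on $\Z$, directed
from shorter gaps to longer ones. Ferudun divides $\theta(n,j)$ by $g_j-g_n$
and estimates the resulting conductances, which requires control of the
difference quotients of $F$. We estimate the flow itself. The part that
\emph{leaves} a gap is dominated by a telescoping series
(Lemma~\ref{lem:out}), whatever the configuration.

Flow that enters the set of gaps longer than $t$ cannot leave this set, so it
must escape to infinity. If $F$ is integrable at infinity, the telescoping
bound shows that only a finite amount enters, and we then prove that the net
flux to each end of the line is zero (Proposition~\ref{prop:int}). If $F$ is
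not integrable, \eqref{eq:finite} makes $X$ too sparse to carry any flux to
infinity (Proposition~\ref{prop:nonint}). Principal values for $d^{-s}$ with
$s\le1$ need a further argument, based on the force field between the
particles (Section~\ref{sec:long}).

\section{The gaps carry a divergence-free flow}\label{sec:flow}

Let $X$ be a principal-value equilibrium. At a largest or smallest point of
$X$, all nonzero terms in \eqref{eq:PV} would have the same sign, so there is
no such point. Hence $X=\{a_n:n\in\Z\}$, with $a_n$ strictly increasing and
$a_n\to\pm\infty$ as $n\to\pm\infty$. In particular, \eqref{eq:finite} can
hold only if $F(d)\to0$ as $d\to\infty$. The forces in Theorem~\ref{thm:pv}
also tend to $0$, so we assume this from now on.

Put $g_n=a_{n+1}-a_n$ and
\[
\theta(n,j)=f(a_j-a_n)-f(a_{j+1}-a_{n+1})\qquad(n,j\in\Z).
\]
We regard $\theta(n,j)$ as the flow from $n$ to $j$, and write $\theta^\pm$
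for its positive and negative parts. For $j\ne n$, the two arguments of $f$
have the same sign, and the second minus the first is $g_j-g_n$. Since $f$ is
odd and strictly decreasing on each open half-line,
\begin{equation}\label{eq:sign}
\theta(j,n)=-\theta(n,j),\qquad \sgn\theta(n,j)=\sgn(g_j-g_n).
\end{equation}

\begin{lemma}[Outflow bound]\label{lem:out}
For integers $p\le n<q$,
\[
\sum_{j\ge q}\theta^+(n,j)\le F(a_q-a_n),\qquad
\sum_{j<p}\theta^+(n,j)\le F(a_{n+1}-a_p).
\]
In particular, $\sum_j\theta^+(n,j)\le2F(g_n)$.
\end{lemma}

\begin{proof}
For $j>n$ we have $a_{j+1}-a_{n+1}<a_{j+1}-a_n$, and hence
\[
\theta(n,j)\le F(a_j-a_n)-F(a_{j+1}-a_n).
\]
For $j<n$ we have
\[
\theta(n,j)=F(a_{n+1}-a_{j+1})-F(a_n-a_j)
\le F(a_{n+1}-a_{j+1})-F(a_{n+1}-a_j).
\]
Both upper bounds are positive, so they also bound $\theta^+(n,j)$, and both
telescope in $j$. For the last assertion take $p=n$ and $q=n+1$.
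\end{proof}

Under \eqref{eq:finite}, the next identity is \cite[Lemma~2.3 and
Remark~5.4]{Fer26}. The outflow bound allows us to drop that hypothesis.

\begin{lemma}[Conservation]\label{lem:cons}
For every $n\in\Z$,
\begin{equation}\label{eq:cons}
\sum_{j\in\Z}\theta(n,j)=0,
\end{equation}
and the series converges absolutely.
\end{lemma}

\begin{proof}
For $u>0$, let $T_n(u)$ be the sum of $f(a_j-a_n)$ over the finitely many
$j\ne n$ with $F(|a_j-a_n|)>u$. This is one of the partial sums in
\eqref{eq:PV}, with a radius that tends to infinity as $u\downarrow0$. So
$T_n$ is bounded, and $T_n(u)\to0$ as $u\downarrow0$.

For $\eps>0$, define $f_\eps$ and $\theta_\eps$ as above, with $F$ replaced
by $(F-\eps)^+$, a function of bounded support. The identity
$(v-\eps)^+=v\int_1^\infty\one_{\{v>\eps w\}}w^{-2}\,dw$, valid for $v>0$,
and dominated convergence give
\[
\sum_j f_\eps(a_j-a_n)=\int_1^\infty T_n(\eps w)\,w^{-2}\,dw
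\longrightarrow0\qquad(\eps\downarrow0).
\]
Subtracting the same relation for $n+1$, we get
$\sum_j\theta_\eps(n,j)\to0$. For $v\ge v'>0$, the difference
$(v-\eps)^+-(v'-\eps)^+$ is nonnegative and increases to $v-v'$ as
$\eps\downarrow0$. Hence $\theta_\eps^\pm(n,j)$ increases to
$\theta^\pm(n,j)$. By monotone convergence and Lemma~\ref{lem:out},
\begin{equation}\label{eq:inout}
\sum_j\theta^-(n,j)=\sum_j\theta^+(n,j)\le2F(g_n),
\end{equation}
which proves the lemma.
\end{proof}

\section{The flux estimates and the proof of the main theorem}
\label{sec:flux}

Given $t>0$, let $S=\{n:g_n>t\}$. The flow that enters $S$ at $n\in S$, and
the total flow into $S$, are
\[
I(n)=\sum_{j\notin S}\theta(j,n),\qquad
\Theta=\sum_{n\in S}I(n)\in[0,\infty].
\]
By \eqref{eq:sign}, each term $\theta(j,n)$ here is strictly positive.
Therefore
\begin{equation}\label{eq:positive}
\Theta>0\qquad\text{whenever}\quad\inf g<t<\sup g.
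\end{equation}

\begin{lemma}[Flow through a window]\label{lem:window}
Let $p<q$ be integers and $B=S\cap[p,q)$. Then
\[
\sum_{n\in B}I(n)=\sum_{n\in B}\ \sum_{j\in S\setminus B}\theta(n,j)
\le\sum_{n\in B}\bigl(F(a_q-a_n)+F(a_{n+1}-a_p)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cons}, $I(n)=\sum_{j\in S}\theta(n,j)$. When we sum over
$n\in B$, the terms with $j\in B$ cancel in pairs. Every $j\in S\setminus B$
satisfies $j<p$ or $j\ge q$, so Lemma~\ref{lem:out} gives the inequality.
\end{proof}

\begin{proposition}\label{prop:int}
If $\int_1^\infty F<\infty$, every principal-value equilibrium is an
arithmetic progression.
\end{proposition}

\begin{proof}
Suppose that $g$ is not constant. Let
$\alpha_\pm=\liminf_{n\to\pm\infty}g_n\in[0,\infty]$, and choose $t$ with
$\inf g<t<\sup g$ and $t\notin\{\alpha_-,\alpha_+\}$. We shall show that
$\Theta=0$, contrary to \eqref{eq:positive}.

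\emph{Step 1: the flux across a cut.}
For $L\ge0$ put $H(L)=\sum_{k\ge1}F(L+kt)$. By integrability, $H(0)<\infty$
and $H(L)\to0$ as $L\to\infty$. For $q\in\Z$, let $L_q$ be the distance from
$a_q$ to the nonempty set $\bigcup_{n\in S}[a_n,a_{n+1}]$.

If $n$ is the $k$-th largest element of $S\cap(-\infty,q)$, then
$a_q-a_n\ge L_q+kt$. If $j$ is the $k$-th smallest element of
$S\cap[q,\infty)$, then $a_{j+1}-a_q\ge L_q+kt$. Since
$|\theta(n,j)|=\theta^+(n,j)+\theta^+(j,n)$, Lemma~\ref{lem:out} yields
\begin{equation}\label{eq:cut}
\sum_{\substack{n,j\in S\\ n<q\le j}}|\theta(n,j)|
\le\sum_{\substack{n\in S\\ n<q}}F(a_q-a_n)
+\sum_{\substack{j\in S\\ j\ge q}}F(a_{j+1}-a_q)\le2H(L_q).
\end{equation}
So the flux
\[
J(q)=\sum_{\substack{n,j\in S\\ n<q\le j}}\theta(n,j)
\]
is well defined, and $|J(q)|\le2H(0)$. The identity in
Lemma~\ref{lem:window} says that
$J(q)-J(p)=\sum_{n\in S\cap[p,q)}I(n)$. Thus $J$ is bounded and
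nondecreasing, and
\begin{equation}\label{eq:ends}
\Theta=J(+\infty)-J(-\infty)<\infty.
\end{equation}

\emph{Step 2: $J(+\infty)=0$ if $\alpha_+<t$.}
Choose $\eps>0$ such that $Z=\{q\ge0:g_q\le t-2\eps\}$ is infinite. For
$q\in Z$, let $n=n(q)\in S$ be an index for which $[a_n,a_{n+1}]$ is at
distance $L_q$ from $a_q$. Put $d=a_n-a_q$ if $n>q$, and
$d=a_{q+1}-a_{n+1}$ if $n<q$. In both cases $0<d\le L_q+t$, and with
$i=\lceil d/\eps\rceil\ge1$ we have
\[
\theta(q,n)=F(d)-F(d+g_n-g_q)\ge F(d)-F(d+2\eps)
\ge F(i\eps)-F((i+1)\eps).
\]
If $L_q$ stayed bounded along an infinite subset of $Z$, then $i$ would take
only finitely many values there, and $\theta(q,n(q))$ would be bounded below
by a positive constant. This is impossible, since these numbers are distinct
terms of the convergent series $\Theta$. Hence $L_q\to\infty$ along $Z$. By
\eqref{eq:cut}, $J(q)\to0$ along $Z$, so $J(+\infty)=0$.

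\emph{Step 3: $J(+\infty)=0$ if $\alpha_+>t$.}
Choose $m$ such that $S$ contains all integers $n\ge m$, and let $q>m$. The
terms of $J(q)$ with $n<m$ form a tail of the absolutely convergent series
$J(m)$, so their sum tends to $0$ as $q\to\infty$. We group the other terms
according to $k=j-n$. Put $u_k(n)=F(a_{n+k}-a_n)$. Then
$\theta(n,n+k)=u_k(n)-u_k(n+1)$, and summing over
$\max\{m,q-k\}\le n<q$ gives
\[
J(q)=\sum_{k\ge1}J_k(q)+o(1),\qquad
J_k(q)=u_k(\max\{m,q-k\})-u_k(q).
\]
For $n\ge m$ we have $0<u_k(n)\le F(kt)$, so $|J_k(q)|\le F(kt)$. For
$q\ge m+k$ we have $J_k(q)=u_k(q-k)-u_k(q)$. Hence, for fixed $k$, the sums
$\sum_{q=m+1}^{m+N}J_k(q)$ are bounded in $N$. As $\sum_kF(kt)<\infty$,
dominated convergence in $k$ gives
\[
J(+\infty)=\lim_{N\to\infty}\frac1N\sum_{q=m+1}^{m+N}J(q)=0.
\]

\emph{Step 4: reflection.}
The set $-X$, enumerated as $(-a_{-n})_n$, has gaps $g_{-n-1}$ and flow
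$\theta(-n-1,-j-1)$. Its flux at $q$ is therefore $-J(-q)$. Since
$t\ne\alpha_-$, Steps 2 and 3 applied to $-X$ give $J(-\infty)=0$. Now
\eqref{eq:ends} shows that $\Theta=0$.
\end{proof}

\begin{proposition}\label{prop:nonint}
If $\int_1^\infty F=\infty$, there is no equilibrium.
\end{proposition}

\begin{proof}
Suppose that $X$ is an equilibrium, translated so that $a_0=0$. Fix $t>0$
and put
\[
N(R)=\#\{n\ne0:|a_n|\le R\},\qquad G(R)=\int_0^RF(\max\{u,t\})\,du.
\]
As $R\to\infty$ we have $G(R)\to\infty$ and $G(R)/R\to0$.

\emph{Step 1: the configuration is sparse.} We claim that
\begin{equation}\label{eq:sparse}
\liminf_{R\to\infty}\frac{N(R)\,G(R)}R=0.
\end{equation}
Otherwise there are $c>0$ and $R_0\ge t$ such that $N(R)\ge cR/G(R)$ for all
$R\ge R_0$. Let $d_1\le d_2\le\cdots$ list the numbers $|a_n|$, $n\ne0$,
with multiplicity. Fix an integer $K\ge1$. For large $T$, the number
$\delta=G(T)/c$ satisfies $R_0\le K\delta\le T$. If $K\le k\le T/\delta$,
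then $N(k\delta)\ge ck\delta/G(T)=k$, that is, $d_k\le k\delta$. Hence
\[
\sum_{k\ge K}F(d_k)\ge\sum_{K\le k\le T/\delta}F(k\delta)
\ge\frac1\delta\int_{K\delta}^TF(u)\,du=c-\frac{G(K\delta)}\delta.
\]
As $T\to\infty$, also $\delta\to\infty$, and the right side tends to $c$. So
every tail of $\sum_kF(d_k)$ is at least $c$, contrary to \eqref{eq:finite}.

\emph{Step 2: averaging over windows.}
For $x>0$, let $p$ be the largest index with $a_p\le-x$, let $q$ be the
smallest index with $a_q\ge x$, and put $B(x)=S\cap[p,q)$. These sets
increase to $S$, and $|B(x)|\le N(x)+2$. Every $n\in B(x)$ satisfies
$x-a_n>0$, $x+a_{n+1}>0$ and $g_n>t$. By Lemma~\ref{lem:window},
\[
\sum_{n\in B(x)}I(n)\le\sum_{n\in B(x)}
\Bigl(F(\max\{x-a_n,t\})+F(\max\{x+a_{n+1},t\})\Bigr).
\]
Integrate over $0<x<R$. For fixed $n$, each of the two terms contributes the
integral of the nonincreasing function $F(\max\{u,t\})$ over a subinterval
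of $(0,\infty)$ of length at most $R$. Such an integral is at most $G(R)$.
Thus
\[
\frac1R\int_0^R\sum_{n\in B(x)}I(n)\,dx\le\frac{2\,(N(R)+2)\,G(R)}R.
\]
The left side tends to $\Theta$ as $R\to\infty$, so $\Theta=0$ by
\eqref{eq:sparse}. Since $t$ was arbitrary, \eqref{eq:positive} shows that
$g$ is constant. But $\sum_{k\ge1}F(kg_0)=\infty$, which contradicts
\eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An arithmetic progression satisfies \eqref{eq:PV} by symmetry, and it
satisfies \eqref{eq:finite} when $\int_1^\infty F<\infty$. The remaining
assertions are Propositions~\ref{prop:int} and~\ref{prop:nonint}.
\end{proof}

\section{Principal values for long-range power laws}\label{sec:long}

In this section $F(d)=d^{-s}$ with $0<s\le1$, and $X$ is a principal-value
equilibrium with $a_0=0$. We study the renormalized force field
\[
E(x)=\sum_{j\in\Z}\bigl(f(x-a_j)+f(a_j)\bigr)\qquad(x\in\R).
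\]
Because $f(0)=0$, the value $E(a_n)$ contains no force of $a_n$ on itself.

\begin{lemma}[The field]\label{lem:field}
We have $\sum_j(1+|a_j|)^{-1-s}<\infty$, so the series for $E$ converges
absolutely. Moreover, $E(a_n)=0$ for all $n$, and
\begin{equation}\label{eq:field}
|E(x)|\le\dist(x,X)^{-s}\qquad(x\notin X).
\end{equation}
\end{lemma}

\begin{proof}
For $p<n<q$,
\[
\sum_{j=p}^q\bigl(f(a_j-a_n)-f(a_j-a_{n+1})\bigr)
=\sum_{j=p}^{q-1}\theta(n,j)+f(a_q-a_n)-f(a_p-a_{n+1}).
\]
By Lemma~\ref{lem:cons}, the right side tends to $0$ as $p\to-\infty$ and
$q\to\infty$. On the left, the terms with $j\ne n,n+1$ are negative, and
they are asymptotic to $-sg_n|a_j|^{-1-s}$ as $|j|\to\infty$. This proves the
summability. It also shows that $E(a_{n+1})=E(a_n)$, and clearly $E(a_0)=0$.

On $[a_n,a_{n+1})$, every function $f(x-a_j)$ with $j\ne n$ is decreasing.
So $E(x)-f(x-a_n)$ is decreasing there, and it vanishes at $a_n$. Likewise,
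$E(x)-f(x-a_{n+1})$ is decreasing on $(a_n,a_{n+1}]$ and vanishes at
$a_{n+1}$. Hence $-(a_{n+1}-x)^{-s}\le E(x)\le(x-a_n)^{-s}$ for
$a_n<x<a_{n+1}$.
\end{proof}

For $s=1$ we turn the equilibrium equations into a differential equation.
For finitely many charges this device is due to Stieltjes; see
\cite[\S6.7]{Sze75}.

\begin{proposition}\label{prop:log}
If $s=1$, then $X$ is an arithmetic progression.
\end{proposition}

\begin{proof}
Since $\sum_{j\ne0}a_j^{-2}<\infty$, the function
\[
M(z)=\frac1z+\sum_{j\ne0}\Bigl(\frac1{z-a_j}+\frac1{a_j}\Bigr)
=\frac1z+\sum_{j\ne0}\frac z{a_j(z-a_j)}
\]
is meromorphic, with $M'(z)=-\sum_j(z-a_j)^{-2}$. The equation $E(a_n)=0$
says that $M(z)=(z-a_n)^{-1}+O(|z-a_n|)$ near $a_n$. Hence $Q=M'+M^2$ is
entire.

For nonreal $z$ we have $|z-a_j|\ge|a_j|\,|\im z|/|z|$. It follows that
$|Q(z)|\le C|z|^4/|\im z|^2$ for $|z|\ge1$, with $C$ depending on $X$. On the
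circle $|z|=R\ge1$ we have $|z^2-R^2|=2R\,|\im z|$, and so
$|(z^2-R^2)^2Q(z)|\le4CR^6$. By the maximum principle, $Q=O(R^2)$ on
$|z|\le R/2$. Thus $Q$ is a polynomial of degree at most $2$. As
$y\to\infty$, dominated convergence gives $M(iy)=o(y)$ and $M'(iy)\to0$. So
the degree is at most $1$.

On each interval $(a_n,a_{n+1})$, the function $M$ decreases from $+\infty$
to $-\infty$, and at its zero we have $Q=M'<0$. The real affine function $Q$
therefore takes negative values arbitrarily far out in both directions, so
$Q=-\omega^2$ for a constant $\omega>0$. Then $M'=-(M^2+\omega^2)$, and
$g_n=\int_\R(v^2+\omega^2)^{-1}\,dv=\pi/\omega$ for every $n$.
\end{proof}

Now let $0<s<1$. From here on, $C$ denotes constants that depend only on
$s$. Let $\varphi$ be the symmetric stable probability density with Fourier
transform $e^{-|\xi|^s}$. It is smooth, and it is positive because it is a
mixture of Gaussian densities. For $x\ne0$ it has the convergent expansion
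\[
\varphi(x)=\frac1\pi\sum_{k\ge1}(-1)^{k+1}\frac{\Gamma(ks+1)}{k!}
\sin\Bigl(\frac{k\pi s}2\Bigr)|x|^{-ks-1};
\]
see \cite[\S XVII.6]{Fel71}. Consequently
\begin{equation}\label{eq:kernel}
C^{-1}(1+|x|)^{-1-s}\le\varphi(x)\le C(1+|x|)^{-1-s},\qquad
|\varphi'(x)|\le C(1+|x|)^{-2-s}.
\end{equation}
Put $\varphi_R(x)=R^{-1}\varphi(x/R)$, and define the density of $X$ at
scale $R$ by
\[
\rho_R(x)=\sum_j\varphi_R(a_j-x).
\]
By Lemma~\ref{lem:field} and \eqref{eq:kernel}, this series converges and
may be differentiated termwise in $x$ and in $R$.

\begin{proposition}[Uniform density]\label{prop:density}
The function $\rho_1$ is bounded, and there is a constant
$\rho\in(0,\infty)$ such that $\rho_R\to\rho$ uniformly on $\R$ as
$R\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the derivative in $R$.} Integration by parts gives
\[
\int_\R f(y-a)\varphi_R'(y)\,dy
=s\int_0^\infty
\frac{\varphi_R(a+r)+\varphi_R(a-r)-2\varphi_R(a)}{r^{1+s}}\,dr
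=:\Lc\varphi_R(a).
\]
The Fourier multiplier of $\Lc$ is a negative multiple of $|\xi|^s$, and the
Fourier transform of $\varphi_R$ is $e^{-R^s|\xi|^s}$. Hence
$\partial_R\varphi_R=\kappa R^{s-1}\Lc\varphi_R$ for a constant
$\kappa=\kappa(s)>0$. Using $\int\varphi_R'=0$, we obtain
\begin{equation}\label{eq:deriv}
\begin{split}
\partial_R\rho_R(x)
&=\kappa R^{s-1}\sum_j\int_\R\bigl(f(y-a_j)+f(a_j)\bigr)
\varphi_R'(y-x)\,dy\\
&=\kappa R^{s-1}\int_\R E(y)\,\varphi_R'(y-x)\,dy.
\end{split}
\end{equation}
The interchange of sum and integral is justified by Lemma~\ref{lem:field},
\eqref{eq:kernel} and the bound
\[
\int_\R\frac{|f(y-a)+f(a)|}{(1+|y|)^{2+s}}\,dy\le C|a|^{-1-s}
\qquad(|a|\ge1).
\]
To see this bound, note that the numerator is at most $C|y||a|^{-1-s}$ for
$|y|\le|a|/2$. The range $|y|>|a|/2$ contributes at most $C|a|^{-1-2s}$, by
scaling and because $s<1$.

\emph{Step 2: a differential inequality.}
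By \eqref{eq:kernel}, $|\varphi_R'|\le CR^{-1}\varphi_R$. In particular,
$\varphi_R(u)\le C\varphi_R(v)$ whenever $|u-v|\le R$. Let $0<\ell\le R$. By
\eqref{eq:field},
\[
|E(y)|\le\ell^{-s}+\sum_j|y-a_j|^{-s}\one_{\{|y-a_j|<\ell\}}
\qquad(y\notin X).
\]
Therefore
$\int|E(y)|\varphi_R(y-x)\,dy\le\ell^{-s}+C\ell^{1-s}\rho_R(x)$, and
\eqref{eq:deriv} gives
\[
\bigl|\partial_R\log\bigl(1+\ell\rho_R(x)\bigr)\bigr|
\le C\ell^{1-s}R^{s-2}.
\]
The right side is integrable at $R=\infty$. So
$\rho=\lim_{R\to\infty}\rho_R(x)$ exists in $[0,\infty)$. It does not depend
on $x$, because $|\partial_x\log\rho_R|\le C/R$. Integrating from $R$ to
infinity, we find
\begin{equation}\label{eq:logbound}
\Bigl|\log\frac{1+\ell\rho_R(x)}{1+\ell\rho}\Bigr|
\le C\,(\ell/R)^{1-s}\qquad(x\in\R,\ 0<\ell\le R).
\end{equation}

\emph{Step 3: two choices of $\ell$.}
With $\ell=1$, \eqref{eq:logbound} gives the bound on $\rho_1$ and the
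uniform convergence. If $\rho$ were $0$, the choice $\ell=R$ would show that
$R\rho_R(0)=\sum_j\varphi(a_j/R)$ is bounded in $R$. This is false, since
each of the infinitely many terms tends to $\varphi(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
Arithmetic progressions satisfy \eqref{eq:PV} by symmetry. For the converse,
Propositions~\ref{prop:int} and~\ref{prop:log} leave only the case
$F(d)=d^{-s}$ with $0<s<1$.

We first show that $0<\inf g\le\sup g<\infty$. Since $\rho_1$ is bounded,
there is an integer $K$ such that every closed unit interval contains at
most $K$ points of $X$. Thus $g_n+\dots+g_{n+K-1}>1$ for all $n$. By
\eqref{eq:inout},
\[
F(g_{n-1})-F(g_n)=-\theta(n,n-1)\le2F(g_n),
\]
so $g_n\le3^{1/s}g_{n-1}$ for all $n$. Together these inequalities give
$\inf g>0$. Next, fix $R$ such that $\rho_R\ge\rho/2$ everywhere. If
$g_n\ge2$ and $x$ is the midpoint of $[a_n,a_{n+1}]$, then
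\eqref{eq:kernel} gives $\rho_R(x)\le CKR^sg_n^{-s}$. Hence $\sup g<\infty$.

Let $\gamma$ be either $\inf g$ or $\sup g$, and choose indices $n_k$ with
$g_{n_k}\to\gamma$. After passing to a subsequence,
$b_j=\lim_k(a_{n_k+j}-a_{n_k})$ exists for every $j\in\Z$. By the bounds on
the gaps and the mean value theorem, $\theta(n_k,n_k+j)=O(|j|^{-1-s})$
uniformly in $k$. So \eqref{eq:cons} passes to the limit:
\[
\sum_j\bigl(f(b_j-b_0)-f(b_{j+1}-b_1)\bigr)=0.
\]
The gap $b_1-b_0=\gamma$ is a longest or a shortest gap of $(b_j)$. We now
argue as in \cite[Theorem~1]{GK17}. By \eqref{eq:sign}, no two terms of the
series have opposite signs. Hence all terms vanish, and $b_j=j\gamma$ for
all $j$.

For each $R$, dominated convergence gives
$\rho_R(a_{n_k})\to\sum_j\varphi_R(j\gamma)$, and therefore
\[
\Bigl|\sum_j\varphi_R(j\gamma)-\rho\Bigr|\le\sup_x|\rho_R(x)-\rho|.
\]
As $R\to\infty$, the Riemann sum on the left tends to $1/\gamma$, and the
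right side tends to $0$. Thus $\inf g=\sup g=1/\rho$.
\end{proof}

\section{Remarks}

\begin{remark}[Other orders of summation]\label{rem:windows}
Once $X$ is known to be unbounded in both directions, the proof of
Theorem~\ref{thm:pv} uses \eqref{eq:PV} only through Lemma~\ref{lem:cons}.
Suppose that the net force on $a_n$ is defined instead by summing over
$|j-n|\le N$, or over $|a_j|\le R$, and passing to the limit. If all net
forces vanish, then $X$ is unbounded in both directions, as before. The
difference of the partial sums at $a_n$ and $a_{n+1}$ is a partial sum of
$\sum_j\theta(n,j)$, up to at most two boundary terms that tend to $0$.
Since $\sum_j\theta^+(n,j)<\infty$ by Lemma~\ref{lem:out}, we again obtain
Lemma~\ref{lem:cons}. So Theorem~\ref{thm:pv} holds under both conventions.
\end{remark}

\begin{remark}[The hypotheses]
Strict monotonicity cannot be weakened to monotonicity. For
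$F(d)=2^{-\lfloor d+1/2\rfloor}$, every sequence with $|a_n-n|<1/4$ satisfies
$F(|a_j-a_n|)=2^{-|j-n|}$, and so is in equilibrium. It is also essential
that all particles are in equilibrium: by \cite[Theorem~7]{GK17}, unequal
gaps become possible as soon as one particle is held fixed.
\end{remark}

\paragraph{Related work.}
The closest earlier results are those of \cite{GK17} and \cite{Fer26}
described in the introduction. Excluding a flow to infinity by examining a
family of cuts is a standard idea for electrical networks, as in the
Nash-Williams criterion \cite[Chapter~2]{LP16}. Here Lemma~\ref{lem:out}
takes the place of a bound on conductances. Equal spacing has also been
studied for energy minimizers: see Ventevogel \cite{Ven78} for the energy
per particle, Lebl\'e \cite{Leb15} for the logarithmic interaction, and the
survey \cite{BL15}. Those results concern an energy averaged over the whole
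line, whereas our theorems classify individual solutions of the force
equations.

\paragraph{Scope.}
Theorem~\ref{thm:main} answers Problem~1 of \cite{GK17} for every force law
admitted there. Theorem~\ref{thm:pv} extends the range $1<s\le2$ of
\cite{Fer26} to all $s>0$ and removes the finiteness assumption
\eqref{eq:finite}. We do not classify the principal-value equilibria of
forces that are neither integrable at infinity nor power laws.

\end{document}
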